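\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\BRev}{\mathsf{BRev}}
\newcommand{\SRev}{\mathsf{SRev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Revenue Guarantee of Pure Bundling with I.I.D.\ Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ goods to an additive buyer whose values are independent and identically distributed. Li and Yao proved that a single price for the bundle of all goods earns a constant fraction of the optimal revenue. The worst-case ratio of optimal revenue to bundling revenue was known to lie between Kupfer's constant $\kappa_0\approx1.7867$ and the recent bound $2.5$ of Giannakopoulos and Hahn. We prove that it is at most $15/7\approx2.143$, for every $k$ and every distribution, which halves this gap. The proof combines a dual flow that lowers several values in succession with a decomposition of the market into two-point markets. We also show that the ratio is strictly larger than $\kappa_0$, so the worst case for bundling against separate selling is not its worst case against all mechanisms. The exact ratio remains open.

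\medskip
\noindent\textsc{JEL Classification:} D42, D47, D82.

\noindent\textsc{Keywords:} Bundling, Multi-good monopoly, Approximation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Under \emph{pure bundling}, a seller puts all of her goods in one package and posts a price for it. This can beat selling the goods separately, because a sum of values is often easier to predict than its terms. If two goods are each worth $1$ or $2$, independently and with equal probability, separate prices earn $2$, while a bundle price of $3$ earns $9/4$.

Bundling can also lose revenue. Suppose instead that each of the two goods is worth $1$ with probability $2/3$ and $0$ otherwise. Separate prices now earn $4/3$, and no bundle price earns more than $8/9$. An optimal mechanism may do better than both formats, by offering discounts and lotteries that depend on the fine details of the distribution. We ask how much of the optimal revenue a single bundle price always secures.

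\paragraph{The benchmark: from separate selling to all mechanisms.}
Write $\Rev$, $\SRev$ and $\BRev$ for the best revenue from arbitrary mechanisms, from separate prices, and from pure bundling. \citet{HN17} began the systematic comparison of these quantities. They showed that bundling can lose a factor of $k$ when the $k$ goods have different distributions, but loses only a constant factor to separate selling when the goods are i.i.d. \citet{Kupfer16} found this constant: the supremum of $\SRev/\BRev$ over i.i.d.\ markets is $\kappa_0\approx1.78669$.

The comparison with all mechanisms concerns
\[
\rho^*=\sup\frac{\Rev}{\BRev},
\]
where the supremum is over all $k$ and all i.i.d.\ markets with $0<\BRev<\infty$. \citet{LY13} proved that $\rho^*$ is finite. The inequality $\Rev\le\SRev+(\pi^2/6)\BRev$ of \citet{Huang26}, together with Kupfer's theorem, gives $\rho^*\le3.432$. The best previous bound, $\rho^*\le2.5$, is due to \citet{GH26}.

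\subsection{Results and Techniques}

We improve both ends of the interval $[\kappa_0,2.5]$.

\begin{informal}[Informal version of Theorems~\ref{thm:main} and~\ref{thm:lower}]
With i.i.d.\ goods, pure bundling earns at least $7/15$ of the optimal revenue, and in some markets it earns less than a $1/\kappa_0$ fraction. That is, $\kappa_0<\rho^*\le15/7$.
\end{informal}

The guarantee rises from $40\%$ to more than $46.6\%$, and needs no regularity assumption. We do not determine $\rho^*$, and our lower bound exceeds $\kappa_0$ only by a very small amount.

\paragraph{Lowering several values in succession.}
The dual flow of \citet{CDW16} bounds revenue by lowering the buyer's value for his favorite good. \citet{GH26} refine this with a cap. Choose the cap so that the expected sum of the capped values is at least $\SRev$. Then revenue is at most this sum, plus the expected excess over the cap of all goods except the favorite. This bound pays for the second-best good even when its value is very high.

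High prices, however, are far from optimal in the markets where $\SRev/\BRev$ is large. An item price that is rarely met earns little more than $\BRev$, whereas the cap allows for $\kappa_0\BRev$. We spend this slack on a longer flow, which first redraws \emph{all} very high values and then discards one of the two best goods at random. The very high values then disappear from the bound.

\paragraph{Two-point markets and low outcomes.}
To bound the remaining excess, we slice the market horizontally into two-point markets. The total value of the lowest $70\%$ of outcomes is superadditive over slices, and it is at most $\ln(10/3)\BRev$. This gives a budget that is linear in the slices. We strengthen it using the event that no value exceeds the cap. If the buyer's total value is small on this event, the budget shrinks. Otherwise the slices below the cap contain many goods, and they use up more of the budget.

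\paragraph{One parameter for all markets.}
We measure quantiles on an exponential scale, on which one Poisson comparison works for every $k$. The theorem then reduces to inequalities in a single variable. By convexity and monotonicity, these follow from the values of explicit functions at finitely many points, which we list in two tables.

\paragraph{Volume discounts.}
For the lower bound we add a few cheap goods to Kupfer's market. A volume discount can sell them to buyers who already want many expensive goods. Such buyers are rare, but buyers for whom the cheap goods help the bundle are much rarer.

\subsection{Further Related Work}

The economic study of bundling includes the classical work of \citet{AY76} and the large-bundle analysis of \citet{BB99}. In the latter, the law of large numbers makes bundling nearly optimal as $k$ grows. In our problem the distribution may depend on $k$. Optimal mechanisms can be randomized and non-monotone \citep{HR15}, and \citet{DDT17} characterize them by duality.

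For independent goods with different distributions, \citet{BILW20} showed that the better of separate selling and bundling is a constant approximation. \citet{GH26} place that constant in $[2.19,2.5]$. For regular distributions, \citet{Huang26} proves the tight bound $\Rev\le2\BRev$. The two-point markets behind Kupfer's theorem are not regular. From Huang's work we borrow the device of working with total value minus buyer utility.

\section{Preliminaries}
\label{sec:prelim}

The buyer's values $X=(X_1,\dots,X_k)$ are nonnegative and i.i.d., and $S=\sum_jX_j$. A mechanism assigns to each report $v\in\mathbb R_+^k$ an allocation $q(v)\in[0,1]^k$ and a payment $p(v)$. Truthful reporting must be optimal and give nonnegative utility $v\cdot q(v)-p(v)$. Without loss of generality, mechanisms are defined on all of $\mathbb R_+^k$ and have $p\ge0$ \citep{HR15,HN17}. We let $\Rev$ be the supremum of $\E[p(X)]$, and
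\[
\SRev=k\sup_{t\ge 0} t\Pr[X_1\ge t],\qquad \BRev=\sup_{t\ge 0} t\Pr[S\ge t].
\]

\paragraph{Known results.}
For one good, $\Rev=\BRev$ \citep{Myerson81}. For two i.i.d.\ goods, $\Rev\le(1+1/e)\SRev$ \citep{HN17}. We also use the following result.

\begin{proposition}[\citealp{Kupfer16}]
\label{prop:kupfer}
Let $c_0=2.655\ldots$ be the mean for which a Poisson variable $Z$ satisfies $2\Pr[Z\ge2]=3\Pr[Z\ge3]$. Call this common value $b$, and let $\kappa_0=c_0/b=1.78669\ldots$ Then $j\Pr[Z\ge j]\le b$ for every integer $j\ge1$, and every i.i.d.\ market satisfies $\SRev\le\kappa_0\BRev$.
\end{proposition}

We fix two constants throughout:
\[
\kappa=1.787,\qquad \zeta=0.49.
\]

\begin{lemma}[Normalization]
\label{lem:normal}
To prove $\Rev\le\frac{15}{7}\BRev$, it suffices to consider markets in which $k\ge3$, values are bounded, $\Pr[X_1=0]>0$, $\BRev=1$, and $\E[S]>\kappa$.
\end{lemma}

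We assume these conditions until Theorem~\ref{thm:main} is proved.

\paragraph{Depths.}
For $t\ge0$, define $s(t)\in[0,\infty)$ by $\Pr[X_1>t]=1-e^{-s(t)/k}$. The function $s$ is nonincreasing and right-continuous. Put $x(u)=\inf\{t\ge0:s(t)\le u\}$ and $x(\infty)=0$, so that $x(u)>t$ if and only if $u<s(t)$. We realize the values as $X_j=x(U_j)$, where the \emph{depths} $U_1,\dots,U_k$ are i.i.d.\ exponential with mean $k$. A greater depth means a weakly lower value. Let
\[
n(s)=k\bigl(1-e^{-s/k}\bigr),\qquad g(s)=n(s)/s,\qquad g(0)=1.
\]
The expected number of values above $t$ is $n(s(t))\le s(t)$. Some value exceeds $t$ with probability $1-e^{-s(t)}$. Hence $\BRev=1$ and Proposition~\ref{prop:kupfer} give
\begin{equation}
\label{eq:prices}
t\bigl(1-e^{-s(t)}\bigr)\le1,\qquad t\,n(s(t))\le\kappa\qquad(t\ge0).
\end{equation}
Since $z/(1-e^{-z})=z/2+(z/2)\coth(z/2)$, and $\sinh(z)/z$ is increasing, we also have
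\begin{equation}
\label{eq:g}
\frac1{g(s)}\ge1+\frac{s}{2k},\qquad g(s)\le e^{(s'-s)/(2k)}g(s')\qquad(0\le s\le s').
\end{equation}

\paragraph{The cap.}
The \emph{cap} $T>0$ and its depth $\lambda$ are defined by
\begin{equation}
\label{eq:cap}
\int_0^Tn(s(t))\dd t=\E\Bigl[\sum\nolimits_j\min\{X_j,T\}\Bigr]=\kappa,\qquad \lambda=s(T).
\end{equation}
The cap exists because $\E[S]>\kappa$.

\section{Bounding Revenue by a Lowering Path}
\label{sec:flow}

In this section we bound $\Rev$ by $\kappa$ plus an explicit integral. We first give a general sufficient condition, and then apply it to a particular path.

\subsection{Paths and Loads}

\begin{definition}[Lowering paths]
A \emph{lowering path} is a random sequence of depth vectors, of bounded length, that starts at $U$. Each step increases one coordinate, and only the last step may increase it to $\infty$. The path has \emph{load at most $\Lambda$} if the following holds for every good $j$, every $s\ge0$ and every measurable $A\subseteq\mathbb R_+^{k-1}$. The expected number of steps that move good $j$ from a depth at most $s$, while the other depths form a vector in $A$, is at most
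\[
\frac{\Lambda(s)}{k}\Pr[U_{-j}\in A].
\]
\end{definition}

If $\Lambda=n$, each good is charged the information rent of the one-good problem. The next lemma permits a larger load, as long as the excess is covered by the shortfall of item prices below $\kappa$.

\begin{lemma}[Revenue Bound]
\label{lem:path}
Suppose that a lowering path ends at values $X'$ and has load at most $\Lambda$, and that
\begin{equation}
\label{eq:load}
t\,n(s(t))+\int_T^t\bigl(\Lambda(s(z))-n(s(z))\bigr)\dd z\le\kappa\qquad\text{for all }t>T.
\end{equation}
Then $\Rev\le\kappa+\E\bigl[\sum_j(X'_j-T)_+\bigr]$.
\end{lemma}

Discarding the most valuable good in a single step has load at most $n$. With that path, Lemma~\ref{lem:path} is the i.i.d., common-cap form of the inequality of \citet{GH26}.

\subsection{Redrawing and Discarding}

\begin{definition}[The redraw-and-discard path]
Call a good \emph{heavy} if its depth is less than $\zeta$.
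\begin{enumerate}
\item Go through the heavy goods in increasing order of depth. Replace the depth of each by $\zeta$ plus a fresh exponential variable with mean $k$.
\item Choose one of the two smallest current depths by a fair coin, and raise it to $\infty$.
\end{enumerate}
\end{definition}

After the first phase the depths are i.i.d., each distributed as $U_1$ conditioned on $U_1\ge\zeta$. That phase overloads small depths. In the second phase, each candidate is discarded with relative density only $e^\zeta/2<1$. This works off the excess before it reaches the depths at which Kupfer's bound is nearly tight.

\begin{lemma}[Feasibility]
\label{lem:feasible}
The redraw-and-discard path has a load bound $\Lambda$ that satisfies~\eqref{eq:load}.
\end{lemma}

To describe what remains at the end of the path, define
\[
a(y,\varepsilon)=y-(1-e^{-y})\Bigl(1+\frac{\varepsilon y}{2}\Bigr)+\frac y2e^{-(1-\varepsilon)y}.
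\]
Let $R(s)=0$ for $s\le\zeta$, and
\begin{equation}
\label{eq:R}
R(s)=\max\Bigl\{a(s-\zeta,0),\ \frac{a(s-\zeta,1/3)}{1-\zeta/6}\Bigr\}\qquad(s\ge\zeta).
\end{equation}

\begin{proposition}
\label{prop:revenue}
The function $R$ is nonnegative, nondecreasing and convex, with slope at most $1$. Moreover,
\[
\Rev\le\kappa+\int_T^\infty g(s(t))\,R(s(t))\dd t.
\]
\end{proposition}

\section{A Budget from Two-Point Markets}
\label{sec:budget}

We now use $\BRev=1$ to limit the values above the cap. Let $K_t$ be the number of values that exceed $t$. Then $K_t$ is the bundle value in a market with values in $\{0,1\}$, and
\[
S=\int_0^\infty K_t\dd t.
\]
We bound the contribution of each slice to the low outcomes of $S$. This is an instance of the standard superadditivity of lower-tail expectations; see, e.g., \citet{RU02}. Define
\[
c(s)=\max\{0,\ 0.55s-0.24,\ 0.6s-0.34\}.
\]
This function is convex, with breakpoints at $24/55<\zeta$ and at $2$.

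\begin{lemma}[Two-Point Markets]
\label{lem:slice}
For every $t\ge0$ and every event $E$ of probability $0.7$,
\[
\E[K_t\mathbf 1_E]\ge g(s(t))\,c(s(t)).
\]
\end{lemma}

The budget depends on the market only through $\lambda$. For $z>0$, put
\begin{gather}
L(z)=-\ln(1-e^{-z}),\qquad \mu(z)=e^{5z/6}L(z),\notag\\
D(z)=0.132+\max\Bigl\{0.34\,\frac{\kappa-\mu(z)}{z},\ \ 0.34\,\frac{\kappa}{z}-L(z)\Bigr\}.\label{eq:D}
\end{gather}
The two terms in the maximum correspond to the alternatives in the introduction. In the first, the slices below the cap contain many goods. In the second, the bundle is worthless unless some value exceeds the cap.

\begin{proposition}[Budget]
\label{prop:budget}
The function $D$ is decreasing on $[0.7,\infty)$. If $\lambda\ge0.7$, then
\[
\int_T^\infty g(s(t))\,c(s(t))\dd t\le D(\lambda).
\]
\end{proposition}

\section{The Approximation Ratio}
\label{sec:ratio}

\subsection{The Upper Bound}

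Propositions~\ref{prop:revenue} and~\ref{prop:budget} concern integrals with the same weight, so it remains to compare $R$ with $c$.

\begin{theorem}
\label{thm:main}
For every $k\ge1$ and every market with $k$ i.i.d.\ goods, $\Rev\le\frac{15}{7}\BRev$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:normal}. Let $I$ be the integral in Proposition~\ref{prop:revenue}. We show that $I\le0.355$, which gives $\Rev\le2.142<15/7$. Note that $s(t)\le\lambda$ for $t\ge T$.

First suppose that $\lambda<0.7$. By~\eqref{eq:prices}, $s(t)>\zeta$ requires $t<1/(1-e^{-\zeta})<2.582$. Since $g\le1$ and $R(0.7)<0.115$, we get $I<0.297$.

Otherwise $\lambda$ lies in one of the intervals $[z_1,z_2]$ of Table~\ref{tab:final}. We claim that $R\le\theta c$ on $[0,z_2]$, where $\theta$ is the entry in that row. The function $R$ is convex and vanishes on $[0,\zeta]$, while $c$ is affine on $[\zeta,2]$ and on $[2,\infty)$. So it suffices to check $s=z_2$, and also $s=2$ if $z_2>2$. The table gives both, because its entries $\theta$ increase. In the last row, the inequality holds at $s=10$ and continues to hold beyond, since $R$ has slope at most $1$ and $\theta c$ has slope $1$.

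Proposition~\ref{prop:budget} now gives $I\le\theta D(\lambda)\le\theta D(z_1)\le0.355$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
$z_1$ & $z_2$ & $D(z_1)\le$ & $R(z_2)/c(z_2)\le\theta$ & product $\le$\\
\midrule
0.7 & 0.85 & 0.403 & 0.867 & 0.350\\
0.85 & 0.95 & 0.394 & 0.896 & 0.354\\
0.95 & 1.05 & 0.386 & 0.917 & 0.354\\
1.05 & 1.2 & 0.377 & 0.941 & 0.355\\
1.2 & 1.5 & 0.363 & 0.977 & 0.355\\
1.5 & 2 & 0.338 & 1.044 & 0.353\\
2 & 3 & 0.305 & 1.160 & 0.354\\
3 & 3.8 & 0.284 & 1.241 & 0.353\\
3.8 & 4.6 & 0.270 & 1.306 & 0.353\\
4.6 & 6 & 0.254 & 1.389 & 0.353\\
6 & 10 & 0.231 & 1.504 & 0.348\\
10 & $\infty$ & 0.193 & $5/3$ & 0.322\\
\bottomrule
\end{tabular}
\caption{Values of the explicit functions \eqref{eq:R} and \eqref{eq:D}, rounded up.}
\label{tab:final}
\end{table}

\subsection{Kupfer's Constant Is Not the Answer}

In Kupfer's market, separate selling extracts the entire surplus, so no mechanism improves on it. One might therefore expect that $\rho^*=\kappa_0$. This is false.

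\begin{theorem}
\label{thm:lower}
There is a market with finitely many i.i.d.\ goods, each taking three values, in which $\Rev>\kappa_0\BRev$.
\end{theorem}

The values are $0$, $1/(2d)$ and $1$ for a large integer $d$. The seller charges $1$ for each of the first $d$ goods that the buyer picks, and $1/(2d)$ for each further good.

\appendix

\section{Missing Proofs in Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
The case $k=1$ is Myerson's theorem. Let $k=2$, and consider an item price $t$ that is met with probability $\pi$. Bundle prices $t$ and $2t$ earn at least $t\pi(2-\pi)$ and $2t\pi^2$, and the larger of these is at least $\frac23\cdot2t\pi$. Hence $\Rev\le\frac32(1+1/e)\BRev<2.06\,\BRev$.

For general $k$, truncate each value at $M$, and independently replace it by $0$ with probability $\delta$. This does not increase $\BRev$. Since $p\ge0$, a mechanism earns at least
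\[
(1-\delta)^k\,\E\bigl[p(X)\mathbf 1\{\max\nolimits_jX_j\le M\}\bigr]
\]
in the new market. Letting $M\to\infty$ and $\delta\to0$ shows that the claim for the new markets implies it for the original one. If $\BRev=0$, all values vanish. Otherwise rescale so that $\BRev=1$. Finally, if $\E[S]\le\kappa$, individual rationality gives $\Rev\le\kappa$.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:flow}}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Fix a mechanism, and let
\[
w(v)=p(v)+\sum\nolimits_jv_j\bigl(1-q_j(v)\bigr)
\]
be total value minus buyer utility. Individual rationality gives $w(v)\le\sum_jv_j$. Utility is convex with subgradient $q$. Thus $\phi_j(t,v_{-j})=1-q_j(t,v_{-j})\in[0,1]$ is nonincreasing in $t$, and
\[
w(t_2,v_{-j})-w(t_1,v_{-j})=\int_{t_1}^{t_2}\phi_j(t,v_{-j})\dd t.
\]

Telescope $w(X)-w(X')$ along the path. On levels $t\le T$, use $\phi_j\le1$. These levels contribute at most $\sum_j(\min\{X_j,T\}-\min\{X'_j,T\})$. A step crosses a level $t>T$ only if it starts at a depth below $s(t)$, so these levels are controlled by the load. Using $w(X')\le\sum_jX'_j$ and \eqref{eq:cap}, we obtain
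\[
\E[w(X)]\le\kappa+\E\Bigl[\sum\nolimits_j(X'_j-T)_+\Bigr]
+\sum_j\E\int_T^\infty\frac{\Lambda(s(t))}{k}\,\phi_j(t,X_{-j})\dd t.
\]
We have $\E[p(X)]=\E[w(X)]-\sum_j\E[X_j\phi_j(X)]$. By independence, it is therefore enough to prove
\begin{equation}
\label{eq:line}
\int_T^\infty\Lambda(s(t))\phi(t)\dd t\le k\,\E[X_1\phi(X_1)]
\end{equation}
for every nonincreasing $\phi:\mathbb R_+\to[0,1]$.

For $t>T$, equation \eqref{eq:cap} gives
\[
k\,\E[X_1\mathbf 1\{X_1\le t\}]=\kappa+\int_T^tn(s(z))\dd z-t\,n(s(t)).
\]
So \eqref{eq:load} is exactly \eqref{eq:line} for $\phi=\mathbf 1_{[0,t]}$. For $t\le T$, the left side of \eqref{eq:line} is zero. Increasing limits give the same inequality for $\mathbf 1_{[0,t)}$, including $t=\infty$. Integrating over the superlevel sets of $\phi$ proves \eqref{eq:line} in general.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
\textbf{The load.} All densities below are relative to the law of $U$.

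Suppose that good $j$ is about to be redrawn from depth $u<\zeta$. Every other good either still has its original depth, which exceeds $u$, or had depth below $u$ and has been redrawn. The second possibility has relative density at most
\[
h(u)=\frac{\Pr[U_1<u]}{\Pr[U_1\ge\zeta]}=e^{\zeta/k}(1-e^{-u/k}).
\]
So the states from which $j$ is redrawn have relative density at most $(1+h(u))^{k-1}$. This is at most $e^u$, because $(1-1/k)e^{\zeta/k}\le1$.

After the first phase, the depth vector has relative density $e^\zeta$ on $[\zeta,\infty)^k$. Good $j$ is then discarded with probability at most $1/2$. The density of $U_j$ is $e^{-u/k}/k$, so the load is at most
\[
\Lambda(s)=\int_0^{\min\{s,\zeta\}}(1+h(u))^{k-1}e^{-u/k}\dd u+\frac{e^\zeta}{2}\int_{\min\{s,\zeta\}}^se^{-u/k}\dd u.
\]

\textbf{The excess load.} Put
\[
\eta_0=e^\zeta-1-\zeta,\qquad \beta=1-e^\zeta/2,\qquad \sigma=\zeta+\eta_0/\beta.
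\]
Numerically, $\eta_0=0.1423\ldots$, $\beta=0.1838\ldots$ and $\sigma=1.2641\ldots$ We claim that $\Lambda-n\le\eta$, where
\[
\eta(s)=\begin{cases}e^s-1-s,& s\le\zeta,\\ \bigl(\eta_0-\beta(s-\zeta)\bigr)_+,& s\ge\zeta.\end{cases}
\]
For $s\le\zeta$, we have $\Lambda(s)-n(s)\le\int_0^s(e^u-1)\dd u=\eta(s)$. For $s=\zeta+y$ with $y\ge0$, substituting $h(u)$ in the first integral gives $\Lambda(\zeta)=e^{-\zeta/k}(e^\zeta-1)$. Therefore
\begin{align*}
\Lambda(s)-n(s)&=e^{-\zeta/k}\bigl[e^\zeta-1-k(e^{\zeta/k}-1)-\beta n(y)\bigr]\\
&\le e^{-\zeta/k}\Bigl[\eta_0-\beta y+\frac{\beta y^2-\zeta^2}{2k}\Bigr].
\end{align*}
Since $\beta<\zeta^2$, the claim holds for $y\le1$. The difference $\Lambda-n$ is negative at $y=1$ and decreasing in $y$, so the claim holds for all $y$.

\textbf{Condition \eqref{eq:load}.} Fix $t>T$. If $s(t)\ge\sigma$, then $\eta(s(z))=0$ for all $z\le t$, and \eqref{eq:load} follows from \eqref{eq:prices}. Assume now that $s(t)<\sigma$, and let $H=1/(1-e^{-\zeta})$. We will use
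\[
(\zeta+\eta_0)H=e^\zeta<\kappa.
\]
The left side of \eqref{eq:load} is at most
\[
J=t\,n(s(t))+\int_0^t\eta(s(z))\dd z.
\]
\begin{itemize}
\item Suppose that $s=s(t)\in[\zeta,\sigma)$. The function $\eta$ is nonincreasing beyond $\zeta$, so \eqref{eq:prices} gives $J\le(s+\eta(s))/(1-e^{-s})$. On $[\zeta,\sigma]$ the numerator is affine and the denominator is concave. It thus suffices to check the endpoints. The ratio is $e^\zeta<\kappa$ at $\zeta$, and is less than $1.77$ at $\sigma$.
\item Suppose that $s(t)<\zeta$ and $t\le H$. Then $J\le H(\zeta+\eta_0)<\kappa$.
\item Suppose that $t>H$. For $z>H$, inequality \eqref{eq:prices} gives $s(z)\le-\ln(1-1/z)<\zeta$. As $\eta$ increases on $[0,\zeta]$,
\[
\eta(s(z))\le\frac1{z-1}+\ln\Bigl(1-\frac1z\Bigr)=\frac{\mathrm d}{\mathrm dz}\Bigl[z\ln\Bigl(1-\frac1z\Bigr)\Bigr].
\]
Consequently $J\le-t\ln(1-1/t)+\eta_0H+t\ln(1-1/t)+\zeta H<\kappa$.\qedhere
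\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:revenue}]
The second derivatives of $a(y,0)$ and $a(y,1/3)$ in $y$ are
\[
\frac y2e^{-y}\qquad\text{and}\qquad\frac{4+y}{6}e^{-y}-\frac23\Bigl(1-\frac y3\Bigr)e^{-2y/3}.
\]
Both are nonnegative for $y\ge0$, since $1-y/3\le e^{-y/3}$. Both functions vanish at $0$ with slope $1/2$. Their limiting slopes are $1$ and $5/6<1-\zeta/6$. This proves the stated properties of $R$.

By Lemmas~\ref{lem:path} and~\ref{lem:feasible}, it remains to show that the expected number of final values above $t$ is at most $g(s)R(s)$, where $s=s(t)$. This number is zero if $s\le\zeta$. Otherwise put $y=s-\zeta$ and $\varepsilon=1/k\le1/3$.

After the first phase, the number $N$ of values above $t$ is binomial with parameters $k$ and $1-e^{-y/k}$. The second phase removes one of them if $N\ge2$, and removes one with probability $1/2$ if $N=1$. The expected number left is
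\begin{align*}
\E[N]-\Pr[N\ge1]+\tfrac12\Pr[N=1]
&=g(y)\Bigl[y-\frac{1-e^{-y}}{g(y)}+\frac y2e^{-(1-\varepsilon)y}\Bigr]\\
&\le g(y)\,a(y,\varepsilon)\ \le\ g(s)\,\frac{a(y,\varepsilon)}{1-\zeta\varepsilon/2}.
\end{align*}
Here we used both parts of \eqref{eq:g}, and $e^z\le1/(1-z)$ for $z<1$.

By the definition of $R$, the inequality $a(y,\varepsilon)\le(1-\zeta\varepsilon/2)R(s)$ holds at $\varepsilon=0$ and at $\varepsilon=1/3$. Its left side is convex in $\varepsilon$ and its right side is affine. So it holds on all of $[0,1/3]$.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:budget}}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Write $s=s(t)$ and $g=g(s)$. We may assume that $s>0$. Let $Z$ be a sum of $k$ independent Poisson variables with mean $s/k$. The number $K$ of nonzero summands has the law of $K_t$. Each nonzero summand has conditional mean $1/g$, so $\E[gZ\mid K]=K$. By Jensen's inequality, $\operatorname{Var}(K_t)\le g^2s$, and $\E\min\{K_t,g\ell\}\ge g\,\E\min\{Z,\ell\}$ for every $\ell\ge0$. Hence
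\[
\E[K_t\mathbf 1_E]\ge\E\min\{K_t,g\ell\}-0.3\,g\ell\ge g\,C_\ell(s),
\]
where, for integer $\ell$,
\[
C_\ell(s)=\E\min\{Z,\ell\}-0.3\,\ell=0.7\,\ell-e^{-s}\sum_{i=0}^{\ell-1}(\ell-i)\frac{s^i}{i!}.
\]
The function $C_\ell$ is concave, since its derivative is $\Pr[Z\le\ell-1]$. As $c$ is convex, $C_\ell\ge c$ holds on an interval whenever it holds at both endpoints. Table~\ref{tab:poisson} covers $0.4\le s\le14$ in this way. For $s\le0.4$ we have $c(s)=0$.

For $s\ge14$, the Cauchy--Schwarz inequality gives
\[
\E[K_t\mathbf 1_E]\ge g\bigl(0.7s-\sqrt{0.21s}\bigr)\ge g\,(0.6s-0.34).
\]
The last step holds because $0.1s-\sqrt{0.21s}+0.34$ is positive at $14$ and increasing beyond.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\toprule
$\ell$ & $s_1$ & $s_2$ & $C_\ell(s_1)\ge$ & $c(s_1)$ & $C_\ell(s_2)\ge$ & $c(s_2)$\\
\midrule
1 & 0.4 & 1.1 & 0.029 & 0 & 0.367 & 0.365\\
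2 & 1.1 & 1.9 & 0.368 & 0.365 & 0.816 & 0.805\\
3 & 1.9 & 2.75 & 0.812 & 0.805 & 1.314 & 1.31\\
4 & 2.75 & 3.6 & 1.311 & 1.31 & 1.829 & 1.82\\
5 & 3.6 & 4.5 & 1.822 & 1.82 & 2.379 & 2.36\\
6 & 4.5 & 5.5 & 2.376 & 2.36 & 2.992 & 2.96\\
7 & 5.5 & 6.5 & 3.006 & 2.96 & 3.613 & 3.56\\
8 & 6.5 & 7.5 & 3.640 & 3.56 & 4.239 & 4.16\\
10 & 7.5 & 10 & 4.200 & 4.16 & 5.748 & 5.66\\
13 & 10 & 14 & 5.777 & 5.66 & 8.080 & 8.06\\
\bottomrule
\end{tabular}
\caption{Endpoint values for Lemma~\ref{lem:slice}. The values of $C_\ell$ are rounded down.}
\label{tab:poisson}
\end{table}

\begin{proof}[Proof of Proposition~\ref{prop:budget}]
\textbf{The budget.} Put
\[
\tau=\int_0^Tg(s(t))\dd t,\qquad \Delta=\int_0^Tg(s(t))\bigl(s(t)-\lambda\bigr)\dd t\ge0.
\]
Equation \eqref{eq:cap} says that $\kappa=\lambda\tau+\Delta$.

Let $E_0$ be the event that every depth is at least $\lambda$. It has probability $e^{-\lambda}<0.7$. On $E_0$ no value exceeds $T$. By memorylessness, \eqref{eq:g} and $k\ge3$,
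\begin{equation}
\label{eq:empty}
\E[S\mathbf 1_{E_0}]=e^{-\lambda}\int_0^Tn\bigl(s(t)-\lambda\bigr)\dd t\le e^{-5\lambda/6}\Delta=\frac{L(\lambda)}{\mu(\lambda)}\Delta.
\end{equation}

Let $S^*:(0,1)\to\mathbb R_+$ be the nonincreasing rearrangement of $S$. The price $S^*(z)$ sells with probability at least $z$, so $S^*(z)\le1/z$. Therefore
\[
\int_{0.3}^{1-e^{-\lambda}}S^*(z)\dd z\le\ln\frac{10}{3}-L(\lambda).
\]
The integral of $S^*$ over $[1-e^{-\lambda},1]$ is at most $L(\lambda)$ for the same reason. It is also at most $\E[S\mathbf 1_{E_0}]$, because it is the least expectation of $S$ on any event of probability $e^{-\lambda}$.

Choose an event $E$ of probability $0.7$ on which $S$ takes its lowest values. Lemma~\ref{lem:slice} and \eqref{eq:empty} give
\[
\int_0^\infty g(s(t))\,c(s(t))\dd t\le\E[S\mathbf 1_E]=\int_{0.3}^1S^*(z)\dd z
\le\ln\frac{10}{3}-L(\lambda)\Bigl(1-\frac{\Delta}{\mu(\lambda)}\Bigr)_+.
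\]
Since $c(s)\ge0.6s-0.34$, the range $t\le T$ contributes at least $0.6\kappa-0.34\tau$ to the left side. Also $\ln(10/3)-0.6\kappa<0.132$. Thus
\[
\int_T^\infty g(s(t))\,c(s(t))\dd t\le0.132+0.34\,\frac{\kappa-\Delta}{\lambda}-L(\lambda)\Bigl(1-\frac{\Delta}{\mu(\lambda)}\Bigr)_+.
\]
As a function of $\Delta\ge0$, the right side is affine on $[0,\mu(\lambda)]$ and decreasing afterwards. Its maximum is attained at $0$ or at $\mu(\lambda)$, and equals $D(\lambda)$.

\textbf{Monotonicity.} The function $\mu(z)=\sum_{i\ge0}e^{-(i+1/6)z}/(i+1)$ is convex, so $\kappa-\mu(z)+z\mu'(z)$ is increasing. This expression is positive at $z=0.7$, where $\mu=1.2299\ldots$ and $\mu'=-0.7427\ldots$ Hence the first term in the maximum in \eqref{eq:D} is decreasing on $[0.7,\infty)$.

The first term is the larger one whenever $ze^{-5z/6}\ge0.34$. This holds at $z=0.7$ and at $z=2.2$, and therefore between them by log-concavity.

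The second term has derivative $1/(e^z-1)-0.34\kappa/z^2$. For $z\ge2.2$ this is negative, because $z^2/(e^z-1)$ is decreasing there and is less than $0.604<0.34\kappa$ at $2.2$. So $D$ is decreasing on $[0.7,2.2]$ and on $[2.2,\infty)$.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:ratio}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $c_0$, $b$ and $Z$ from Proposition~\ref{prop:kupfer}. Let $Z'$ be an independent Poisson variable with mean $3c_0$, and put $P_j=\Pr[Z\ge j]$ and $Q_i=\Pr[Z'\ge i]$. We first consider a buyer with $Z$ goods of value $1$, $Z'$ goods of value $1/(2d)$, and all other goods worthless. His bundle value is $S=Z+Z'/(2d)$.

\textbf{Bundling.} It suffices to consider prices $t=j+\theta$, where $j\ge0$ is an integer, $\theta=i/(2d)$ and $1\le i\le2d$. If $j=0$, revenue is at most $1<b$. Let $j\ge1$.

The event $Z'>2d$ contributes at most $\E[S\mathbf 1\{Z'>2d\}]\le4c_0Q_{2d}$ to revenue. Outside this event, a sale requires either $Z\ge j+1$, or $Z=j$ and $Z'\ge i$. Since $jP_j\le b$ and $(j+1)P_{j+1}\le b$, these sales earn at most
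\begin{align*}
(j+\theta)\bigl[(1-Q_i)P_{j+1}+Q_iP_j\bigr]
&\le b\,\frac{(j+\theta)(j+Q_i)}{j(j+1)}\\
&\le b+\frac b2\bigl((1+\theta)(1+Q_i)-2\bigr)_+.
\end{align*}
For all large $d$, the positive part vanishes whenever $i<2d$. Indeed, for $i\le\sqrt d$ we have $Q_i\le Q_1<1$ and $\theta\le1/(2\sqrt d)$. For $\sqrt d<i<2d$ we have $Q_i\le1/(4d)$ and $\theta\le1-1/(2d)$. For $i=2d$, the positive part is $2Q_{2d}$. Thus bundling earns at most $b+(b+4c_0)Q_{2d}$.

\textbf{The volume discount.} Charge $1$ for each of the first $d$ goods chosen and $1/(2d)$ for each further good. If $Z<d$, it is optimal for the buyer to take exactly his $Z$ expensive goods. If $Z\ge d$, it is optimal to take every good of positive value. These choices define a truthful, individually rational mechanism. Its revenue is at least
\[
c_0-\E[(Z-d)_+]+\frac{3c_0}{2d}P_d.
\]
We have $P_{d+\ell}\le(c_0/(d+1))^\ell P_d$, so $\E[(Z-d)_+]\le c_0P_d/(d+1-c_0)$. For large $d$, revenue is therefore at least $c_0+c_0P_d/(3d)$.

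Finally, $P_d\ge e^{-c_0}c_0^d/d!$ and $Q_{2d}\le(3c_0)^{2d}/(2d)!$, so $Q_{2d}=o(P_d/d)$. Fix $d$ large enough that the ratio of the two revenues exceeds $c_0/b=\kappa_0$.

\textbf{Finitely many goods.} Give each of $k$ goods the value $1$ with probability $c_0/k$, the value $1/(2d)$ with probability $3c_0/k$, and the value $0$ otherwise. As $k\to\infty$, the two counts converge in distribution to $(Z,Z')$. The payment above is a nonnegative function of these counts, so the lower limit of its expectation is at least its Poisson value. The bundle values lie on a fixed lattice and have uniformly bounded second moments, so $\BRev$ converges to its Poisson value. The strict inequality therefore holds for all large $k$.
\end{proof}

\end{document}
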